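\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,enumitem,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Nat}{\kw{Nat}}
\newcommand{\ze}{\kw{zero}}
\newcommand{\su}{\kw{succ}\;}
\newcommand{\rec}{\kw{rec}\;}
\newcommand{\bx}{\kw{box}\;}
\newcommand{\lb}[2]{\kw{letbox}\;#1\leftarrow #2\;\kw{in}\;}
\newcommand{\inst}{\kw{inst}}
\newcommand{\gen}{\kw{gen}}
\newcommand{\num}{\kw{num}}
\newcommand{\elim}{\kw{elim}}
\newcommand{\mtch}{\kw{match}}
\newcommand{\run}{\kw{run}}
\newcommand{\ins}{\kw{put}}
\newcommand{\id}{\kw{id}}
\newcommand{\nf}{\kw{nf}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\up}{{\uparrow}}
\newcommand{\code}[2]{\square(#1\vdash #2)}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}
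\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sN}{\mathbf N}
\newcommand{\Code}{\mathbf{Code}}
\newcommand{\ctr}{\rightsquigarrow}
\newcommand{\reds}{\to^{*}}

\title{Modal Type Theory without Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that pattern matching and recursion on code do not need layers in order to
normalize. We give a polymorphic contextual modal type theory in which every term can be
quoted, analyzed and run, and prove it confluent and strongly normalizing. It conservatively
extends the 2-layered theory of Hu and Pientka. Normalization fails if the branch for
$\kw{box}$ or the branch for $\kw{letbox}$ may learn that a hidden type is a type of code.
\end{abstract}

\section{Introduction}

In the reading of the modal logic $S4$ due to Davies and Pfenning~\cite{DP}, $\square A$ is
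the type of code of type $A$, and the axioms
\[
  T:\square A\to A \qquad\qquad 4:\square A\to\square\square A
\]
run code and quote code. Contextual types $\code\Gamma A$ extend this reading to open
code~\cite{NPP}. A language for tactics must also take code apart. Two lines of work add this
ability.
\begin{enumerate}
\item Moebius~\cite{Moebius} extends System F with pattern matching on arbitrary code,
  including the code of meta-programs. It has type preservation, but no guarantee of coverage
  or normalization.
\item Hu and Pientka~\cite{HP23,HP24} separate code from meta-programs by \emph{layers}. Their
  main theorem gives a sound and complete normalization algorithm for a simply typed
  2-layered theory with covering pattern matching. That theory has neither Axiom~$4$ nor
  recursion on code. The journal version describes a generalization to $n$
  layers~\cite{HPJ}, and DeLaM~\cite{DeLaM} adds context variables, recursion on code and
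  dependent types. In all these systems, code belongs to a lower layer than the program that
  analyzes it, so this program never receives its own code.
\end{enumerate}
Hu and Pientka leave open whether an unlayered language in the style of Moebius would terminate
once its pattern matching is made covering~\cite[Sec.~1]{HP23}. In this report, we show that
the answer depends on what a branch learns about the types hidden inside code.
\begin{enumerate}
\item We define a theory with no layers. It has impredicative polymorphism over types and
  contexts, arbitrarily nested contextual types, covering pattern matching, and structural
  recursion on code. All of its terms can be quoted and run. We prove strong normalization,
  decidability of $\beta\eta$-equivalence and canonicity (Theorem~\ref{thm:main}).
\item The 2-layered theory embeds conservatively, so its normalization is a special case
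  (Theorem~\ref{thm:embed}).
\item Our recursor may reveal that a hidden type is $\Nat$ or a function type, but never that
  it is a type of code. If the branch for $\kw{box}$ or the one for $\kw{letbox}$ is given the
  precise type suggested by its typing rule, then a closed term of type $\Nat$ has no normal
  form (Theorem~\ref{thm:loop}). So the strongest statement one might hope for is false.
\end{enumerate}

The source of divergence can be seen informally with one nested pattern. Let
\[
  \omega:=\lambda y:\square\Nat.\ \mtch\ y\ \kw{with}\ \ {?f}\;(\bx\ze)\Rightarrow f\;y
  \ \mid\ \_\Rightarrow\ze .
\]
If patterns are typed like terms, then the argument $\bx\ze$ shows that $f$ has type
$\square\Nat\to\Nat$. The match is covering and there is no recursion, yet
$\omega\;(\bx(\omega\;(\bx\ze)))$ reduces to itself. This resembles the loops that type tests
produce with dynamic types~\cite{ACPP} and with Girard's $J$ operator~\cite{HM}.

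The normalization proof uses Girard's reducibility candidates~\cite{GLT}. We take two ideas
from~\cite{HP23}: matching is blocked on global variables, and the semantics of code is an
inductive judgment that remembers subterms. There, this judgment can be defined before the
semantics of $\square$ because code never mentions $\square$. We obtain the same order of
definitions without layers. Hidden types range over finite trees of candidates, and the
semantic rules for $\kw{box}$ and $\kw{letbox}$ ask only for membership in a candidate.

Some other work is close to ours. Brown and Palsberg~\cite{BP} represent all of $F_\omega$
inside itself and define folds over the representation. Their representation is a Church
encoding, so quotation is not a construct of the represented language and there are no
contextual types. Kavvos~\cite{Kavvos} proves confluence for intensional operations on closed
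code in a non-terminating language; our operation $\num$ follows his restriction to closed
code. Polymorphism over contexts is studied in~\cite{MNI,DeLaM}. Our treatment of the body of a
$\kw{letbox}$ as a function is borrowed from recursion over higher-order abstract
syntax~\cite{SDP}.

We do not treat dependent types, and we do not claim that DeLaM or the $n$-layered theory
embeds in our system. As in~\cite{HP23}, terms carry no types, and we do not study type
checking. Theorem~\ref{thm:loop} is proved for our calculus and not for the rules of Moebius
itself.

\section{Unlayered Contextual Modal Type Theory}\label{sec:syntax}

\subsection{Syntax and Substitutions}

We let $\alpha,\beta,\gamma$ range over type variables, $g,h$ over context variables, and
$\xi$ over both. In a substitution $[X/\xi]$, $X$ is a type or a context according to the sort
of $\xi$.
\begin{align*}
  A,B,C &::= \alpha\mid\Nat\mid A\to B\mid\code\Gamma A\mid\forall\xi.A \tag{Types}\\
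  \Gamma,\Delta &::= \cdot\mid g\mid\Gamma,A \tag{Local contexts}\\
  \Psi &::= \cdot\mid\Psi,u:(\Delta\vdash A) \tag{Global contexts}\\
  c,r,s,t &::= x_i\mid u^\delta\mid\lambda t\mid s\;t\mid\ze\mid\su t\mid\rec s\;s'\;t
     \tag{Terms}\\
   &\quad\mid\ \Lambda t\mid\bx t\mid\lb u s t\mid k\\
  k &::= \inst\mid\gen\mid\num\mid\mtch_P\mid\elim \tag{Constants}
\end{align*}
Local variables $x_i$ are de Bruijn indices. A $\lambda$ binds one of them, and
$\rec s\;s'\;t$ binds two in $s'$. We often write named binders and leave the shifts implicit.
Global variables $u,v$ are names, bound by $\kw{letbox}$ and taken up to renaming. The term
$\Lambda t$ marks a generalization and the constant $\inst$ marks an instantiation.

A \emph{local substitution} $\delta$ is a sequence of terms $\delta(0),\delta(1),\dots$ that,
from some point on, is either constantly $\ze$ or a run of consecutive variables. It is thus a
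finite object. We write $\varepsilon$ for the constant sequence $\ze$, $\up^n$ for
$i\mapsto x_{i+n}$, $\up$ for $\up^1$, and $\id$ for $\up^0$. The sequence $(\delta,t)$ is $t$
followed by $\delta$. Put $(\delta'\circ\delta)(i):=\delta'(i)[\delta]$ and
$\delta^+:=(\delta\circ\up,x_0)$. Then
\[
  x_i[\delta]:=\delta(i),\qquad u^{\delta'}[\delta]:=u^{\delta'\circ\delta},\qquad
  (\lambda t)[\delta]:=\lambda(t[\delta^+]),\qquad(\bx t)[\delta]:=\bx t .
\]
In the other cases $\delta$ is pushed inwards, as $\delta^{++}$ in the step case of $\kw{rec}$.

A \emph{global substitution} $\sigma$ maps global variables to terms. It acts by
$u^\delta[\sigma]:=\sigma(u)[\delta[\sigma]]$ and is pushed through all other constructs,
including $\kw{box}$, avoiding capture. The substitution $[c/u]$ sends $u$ to $c$ and every
other $v$ to $v^\id$. The usual inductions on $t$ give
\begin{equation}\label{eq:laws}
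  t[\id]=t,\qquad t[\delta][\delta']=t[\delta\circ\delta'],\qquad
  t[\delta][\sigma]=t[\sigma][\delta[\sigma]],\qquad t[\sigma][\sigma']=t[\sigma\circ\sigma'],
\end{equation}
where $(\sigma\circ\sigma')(u):=\sigma(u)[\sigma']$.

\subsection{Typing Judgments}

The judgments $\Psi;\Gamma\vdash t:A$ and $\Psi;\Gamma\vdash\delta:\Delta$ have no layer
index. We list seven \emph{regular forms} in a table, because the table will be used again for
the recursor and for the semantics. Each row, with $g,\alpha,\beta$ instantiated arbitrarily,
is a typing rule in every $\Psi$.
\begin{center}
\begin{tabular}{llll}
\toprule
Form $K$ & Term & Conclusion $\Gamma_K\vdash A_K$ & Premises\\
\midrule
top & $x_0$ & $g,\alpha\vdash\alpha$ & \\
pop & $x_{i+1}$ & $g,\beta\vdash\alpha$ & $g\vdash x_i:\alpha$\\
lam & $\lambda t_1$ & $g\vdash\alpha\to\beta$ & $g,\alpha\vdash t_1:\beta$\\
app & $t_1\;t_2$ & $g\vdash\beta$ & $g\vdash t_1:\alpha\to\beta$;\quad $g\vdash t_2:\alpha$\\
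zero & $\ze$ & $g\vdash\Nat$ & \\
succ & $\su t_1$ & $g\vdash\Nat$ & $g\vdash t_1:\Nat$\\
rec & $\rec t_1\;t_2\;t_3$ & $g\vdash\alpha$ &
  $g\vdash t_1:\alpha$;\quad $g,\Nat,\alpha\vdash t_2:\alpha$;\quad $g\vdash t_3:\Nat$\\
\bottomrule
\end{tabular}
\end{center}
The remaining rules are these.
\begin{mathpar}
\inferrule{\Psi;\Delta\vdash t:A}{\Psi;\Gamma\vdash\bx t:\code\Delta A}

\inferrule{\Psi;\Gamma\vdash s:\code\Delta B\\ \Psi,u:(\Delta\vdash B);\Gamma\vdash t:A}
  {\Psi;\Gamma\vdash\lb u s t:A}

\inferrule{u:(\Delta\vdash A)\in\Psi\\ \Psi;\Gamma\vdash\delta:\Delta}
  {\Psi;\Gamma\vdash u^\delta:A}

\inferrule{\Psi;\Gamma\vdash t:A\\ \xi\text{ not free in }\Psi,\Gamma}
  {\Psi;\Gamma\vdash\Lambda t:\forall\xi.A}

\inferrule{k:A}{\Psi;\Gamma\vdash k:A}

\inferrule{ }{\Psi;\Gamma\vdash\varepsilon:\cdot}

\inferrule{ }{\Psi;\Gamma,A_1,\dots,A_n\vdash\up^n:\Gamma}

\inferrule{\Psi;\Gamma\vdash\delta:\Delta\\ \Psi;\Gamma\vdash t:A}
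  {\Psi;\Gamma\vdash(\delta,t):\Delta,A}
\end{mathpar}
Here $k:A$ means that $A$ is an instance of the schema given for $k$ below. Each form of term
has exactly one rule, so typing of terms can be inverted.

\subsection{Reduction and Operations on Code}

Three constants have arity one:
\[
  \inst:(\forall\xi.A)\to A[X/\xi],\qquad
  \gen:(\forall\xi.\code\Gamma A)\to\code\Gamma{\forall\xi.A},\qquad
  \num:\code\Gamma A\to\Nat .
\]
In the type of $\gen$, $\xi$ is not free in $\Gamma$. Fix a computable injective numbering of
terms, and let $\ulcorner c\urcorner$ be the numeral for the number of $c$. The basic
contractions are
\begin{align*}
  (\lambda t)\;s&\ctr t[\id,s] & \lb u{\bx c}t&\ctr t[c/u]\\
  \rec s\;s'\;\ze&\ctr s & \inst\;(\Lambda t)&\ctr t\\
  \rec s\;s'\;(\su t)&\ctr s'[\id,t,\rec s\;s'\;t] & \gen\;(\Lambda(\bx c))&\ctr\bx(\Lambda c)
\end{align*}
and $\num\;(\bx c)\ctr\ulcorner c\urcorner$ if $c$ has no free global variable.

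\paragraph{Pattern matching.}
The index $P=p_1,\dots,p_n$ of $\mtch_P$ is a list of distinct patterns from the table below.
The constant has arity $n+2$ and takes branches, a default and a scrutinee:
\[
  \mtch_P:D_{p_1}\to\dots\to D_{p_n}\to C\to\code\Gamma A\to C .
\]
\begin{center}
\begin{tabular}{llll}
\toprule
Pattern $p$ & Code $c$ & Branch type $D_p$ & Result\\
\midrule
$x_i$ & $x_i$ & $C$ & $b_p$\\
zero & $\ze$ & $C$ & $b_p$\\
succ & $\su t_1$ & $\code\Gamma\Nat\to C$ & $b_p\;(\bx t_1)$\\
lam & $\lambda t_1$ & $\code{\Gamma,A_1}{A_2}\to C$ & $b_p\;(\bx t_1)$\\
app & $t_1\;t_2$ & $\forall\alpha.\code\Gamma{\alpha\to A}\to\code\Gamma\alpha\to C$
   & $\inst\;b_p\;(\bx t_1)\;(\bx t_2)$\\
rec & $\rec t_1\;t_2\;t_3$ & $\code\Gamma A\to\code{\Gamma,\Nat,A}A$
   & $b_p\;(\bx t_1)\;(\bx t_2)\;(\bx t_3)$\\
 & & $\quad{}\to\code\Gamma\Nat\to C$ & \\
box & $\bx t_1$ & $A\to C$ & $b_p\;(\bx t_1)$\\
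\bottomrule
\end{tabular}
\end{center}
The pattern lam is allowed only when $A=A_1\to A_2$, and $\alpha$ is fresh in app. The term
$\mtch_P\;\vec b\;d\;(\bx c)$ contracts to the listed result if $c$ fits a pattern of $P$. It
is blocked if $c$ has the form $u^\delta$, and it contracts to $d$ otherwise.

\paragraph{Recursion.}
A \emph{motive} $M$ is a type with one designated context variable and one designated type
variable, and $M(\Gamma,A)$ is the result of substituting for them. The recursor has eleven
branches $\vec b$, one for each form of term other than $u^\delta$, and has arity twelve. Write
$R(t)$ for $\elim\;\vec b\;(\bx t)$.

Every form $K$ has a list of \emph{arguments} $a_1,\dots,a_m$ with types $B_1,\dots,B_m$. For a
regular form, each premise $\Gamma'\vdash t':A'$ contributes the argument $R(t')$ with type
$M(\Gamma',A')$. For the other four forms, we set $\Gamma_K:=g$ and $A_K:=\alpha$, and the
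arguments are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Form $K$ & Term & Arguments & Types\\
\midrule
const & $k$ & none & \\
box & $\bx t_1$ & $R(t_1)$ & $M(h,\beta)$\\
let & $\lb u{t_1}t_2$ & $R(t_1)$ & $M(g,\beta)$\\
 & & $\lambda y.\,\lb u yR(t_2)$ & $\beta\to M(g,\alpha)$\\
poly & $\Lambda t_1$ & $R(t_1)$ & $M(g,\beta)$\\
 & & $\lambda w.\,\gen\;(\Lambda(\inst\;w\;R(t_1)))$
   & $(\forall\gamma.M(g,\gamma)\to\code g\gamma)\to\code g\alpha$\\
\bottomrule
\end{tabular}
\end{center}
The variables $g,h,\alpha,\beta,\gamma$ are fresh for $M$, and $u$ is fresh for $\vec b$. A
branch receives the whole code and then the arguments:
\begin{align*}
  E_K&:=\forall g.\forall h.\forall\alpha.\forall\beta.\
     \code{\Gamma_K}{A_K}\to B_1\to\dots\to B_m\to M(\Gamma_K,A_K),\\
  \elim&\ :\ E_{\mathrm{top}}\to\dots\to E_{\mathrm{poly}}\to\code\Gamma A\to M(\Gamma,A).
\end{align*}
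Let $b^\bullet$ be the result of applying $\inst$ to $b$ four times. If $t$ has form $K$, then
\[
  \elim\;\vec b\;(\bx t)\ \ctr\ b_K^\bullet\;(\bx t)\;a_1\cdots a_m .
\]
As with $\mtch_P$, there is no rule for $t=u^\delta$.

\paragraph{Reduction.}
Let $\to_\beta$ be the closure of all these contractions under every position that is not
inside a $\kw{box}$, including the entries of $\delta$ in $u^\delta$. Let $\to_\eta$ be the
same closure of $\lambda(t[\up]\;x_0)\ctr t$, and let $\to$ be the union of the two. Reduction
is defined on untyped terms. The judgment $\Psi;\Gamma\vdash s\approx t:A$ is the least
equivalence relation on terms of type $A$ in $\Psi;\Gamma$ that contains $\to$. We can now
state our target.

\begin{theorem}[Normalization]\label{thm:main}
Suppose $\Psi;\Gamma\vdash t:A$.
\begin{enumerate}
\item Every reduction sequence from $t$ is finite, and $t$ has a unique normal form $\nf(t)$.
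\item (Soundness) $\Psi;\Gamma\vdash t\approx\nf(t):A$.
\item (Completeness) If $\Psi;\Gamma\vdash s\approx t:A$, then $\nf(s)=\nf(t)$.
\item (Canonicity) Let $\Psi$ and $\Gamma$ be empty. If $A=\Nat$, then $\nf(t)$ is a numeral.
  If $A$ is a type of code, then $\nf(t)$ is a $\kw{box}$. Moreover, $A\neq\forall\alpha.\alpha$.
\end{enumerate}
In particular, equivalence of well-typed terms is decidable.
\end{theorem}

\subsection{Examples}

Write $\square A$ for $\code\cdot A$. Axioms $T$ and $4$ hold at all types:
\begin{align*}
  \run:=\Lambda\lambda y.\,\lb u y u^\varepsilon\ &:\ \forall\alpha.\square\alpha\to\alpha,\\
  \Lambda\lambda y.\,\lb u y\bx(\bx u^\varepsilon)\ &:\
     \forall\alpha.\square\alpha\to\square\square\alpha .
\end{align*}
Every closed term $f:\forall\alpha.\square\alpha\to\Nat$ can be applied to its own code as
$\inst\;f\;(\bx f)$, even when $f$ uses $\elim$ and $\run$.

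We write a branch of the recursor as $\lambda z\,\vec r.\,t$ and omit its four leading
$\Lambda$'s. With the motive $M(g,\alpha)=\code g\alpha$, the following branches propagate a
typed transformation through abstractions, applications and polymorphic code:
\begin{align*}
  b_{\mathrm{lam}}&:=\lambda z\,r.\ \lb u r\bx(\lambda u^\id),\\
  b_{\mathrm{app}}&:=\lambda z\,r_1\,r_2.\ \lb u{r_1}\lb v{r_2}\bx(u^\id\;v^\id),\\
  b_{\mathrm{poly}}&:=\lambda z\,r\,w.\ w\;(\Lambda\lambda y.\,y).
\end{align*}
Since $\mtch_P$ and $\elim$ are constants, the code of a pattern matching is taken apart by the
branch for applications.

The two modal branches are deliberately weaker. The branch for $\kw{box}$ recurses into the
inner code, but it does not learn that $\alpha$ is $\code h\beta$. The branch for $\kw{letbox}$
recurses into the body once it supplies a value for the scrutinee, but it does not learn that
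the type $\beta$ of this value is a type of code. No syntax is hidden, however, because $\num$
reads all of it. When $A$ is already known to be a type of code, the pattern box of $\mtch_P$
provides the inner code at its precise type.

\subsection{Syntactic Properties}

\begin{lemma}[Substitution]\label{lem:subst}
Both typing judgments are preserved by $[X/\xi]$ and by extending $\Psi$. Moreover:
\begin{enumerate}
\item If $\Psi;\Gamma\vdash\delta:\Delta$, then $\Psi;\Delta\vdash t:A$ implies
  $\Psi;\Gamma\vdash t[\delta]:A$, and $\Psi;\Delta\vdash\delta':\Delta'$ implies
  $\Psi;\Gamma\vdash\delta'\circ\delta:\Delta'$.
\item If $\Psi;\Gamma,B\vdash t[\up]:A$, then $\Psi;\Gamma\vdash t:A$.
\item If $\Psi,u:(\Delta\vdash B);\Gamma\vdash t:A$ and $\Psi;\Delta\vdash c:B$, then
  $\Psi;\Gamma\vdash t[c/u]:A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each statement is proved by mutual induction on the typing of terms and substitutions. The
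schemas of the constants are closed under $[X/\xi]$, so the variable of a $\Lambda$ can always
be chosen fresh.

We prove (1) first for $\up,\up^+,\up^{++},\dots$ and then in general. The cases of a variable
and of $\delta'=\up^n$ use the following inversion: if $\delta$ has type $\Delta,A$, then
$\delta(0)$ has type $A$ and $\up\circ\delta$ has type $\Delta$. For (2), we generalize from
$\up$ to $\up^{+\cdots+}$. A substitution typed by the rule for $\up^n$ does not mention the
removed variable, so that variable is among the $n$ skipped ones, and the rule for $\up^{n-1}$
applies. In (3), the case of $u^\delta$ follows from (1).
\end{proof}

\begin{lemma}[Preservation]\label{lem:pres}
If $\Psi;\Gamma_0\vdash t:A_0$ and $t\to t'$, then $\Psi;\Gamma_0\vdash t':A_0$.
\end{lemma}
\begin{proof}
It suffices to consider contractions. The basic ones and $\eta$ follow from inversion and
Lemma~\ref{lem:subst}. For $\gen$, the side condition on $\xi$ lets us generalize inside the
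$\kw{box}$. For $\mtch_P$ and $\elim$, inversion gives $\Psi;\Gamma\vdash c:A$ for the quoted
term $c$, and we invert this judgment once more. For $\mtch_P$, the premises give exactly the
types in the table; in the case box, we use that the type of a $\kw{box}$ does not depend on the
local context. For $\elim$, all recursive calls use the same motive, and we instantiate $E_K$ as
follows.
\begin{itemize}[label=Case,leftmargin=3.2em]
\item $K$ regular. Use the instance of the row that types $c$.
\item $K$ is const or box. Take $g:=\Gamma$ and $\alpha:=A$. For box, we have
  $A=\code\Delta B$, and we take $h:=\Delta$ and $\beta:=B$.
\item $K$ is let. Take $g:=\Gamma$ and $\alpha:=A$, and let $\beta$ be the type
  $\code\Delta B$ of $t_1$. Then $R(t_2)$ has type $M(\Gamma,A)$ under $u:(\Delta\vdash B)$.
\item $K$ is poly. We have $A=\forall\xi.B$ and $\Psi;\Gamma\vdash t_1:B$, with $\xi$ fresh for
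  $\Psi,\Gamma,\Gamma_0,M$. Take $g:=\Gamma$, $\alpha:=A$ and $\beta:=B$. The term
  $\inst\;w\;R(t_1)$ has type $\code\Gamma B$, so $\Lambda$ and $\gen$ produce $\code\Gamma A$.
  \qedhere
\end{itemize}
\end{proof}

An \emph{introduction} is a term $\lambda t$, $\ze$, $\su t$, $\Lambda t$ or $\bx t$, or a
constant applied to fewer arguments than its arity.

\begin{lemma}[Coverage]\label{lem:cover}
If $\cdot;\cdot\vdash t:A$ and $t$ is normal, then $t$ is an introduction.
\end{lemma}
\begin{proof}
We do induction on $t$. By inversion, an introduction of type $\Nat$ is $\ze$ or a successor,
one of quantified type is a $\Lambda$, and one of a type of code is a $\kw{box}$. One of function
type is a $\lambda$ or a partially applied constant. No introduction has a variable as its type.

Since both contexts are empty, $t$ is neither $x_i$ nor $u^\delta$. By the induction hypothesis
(IH), a $\kw{rec}$ or a $\kw{letbox}$ would be a redex. In an application $s\;r$, the term $s$
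must be a partially applied constant. Suppose $r$ is its last argument. Then $r$ is a $\Lambda$
or a $\kw{box}$ by IH, and for $\gen$, IH also shows that the body of the $\Lambda$ is a
$\kw{box}$. The quoted term has no free global variable, so $s\;r$ is a redex, which is
impossible. Hence $s\;r$ is still a partial application.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
The following hold for $\to_\beta$ and for $\to_\eta$ separately.
\begin{enumerate}
\item If $t\to t'$, then $t[\delta]\to t'[\delta]$.
\item If $\delta'$ arises from $\delta$ by a step in one entry, then $t[\delta]\reds t[\delta']$.
\item If $t\to t'$, then $t[\sigma]\reds t'[\sigma]$. For $\sigma=[v^\id/u]$, this is one step.
\item If $t[\up]\to r$, then $r=t'[\up]$ for some $t'$ with $t\to t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every contraction commutes with both kinds of substitution by~\eqref{eq:laws}. The side
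conditions cause no difficulty. Local substitutions do not enter a $\kw{box}$, and a global
substitution changes neither the outermost form of a term other than $u^\delta$ nor a term
without free global variables.

The statements now follow by induction on $t$. In (2), no entry of $\delta$ is copied into a
$\kw{box}$. In (3), a step inside $u^\delta$ is handled by (2). In (4), we generalize to
$\up^{+\cdots+}$, which changes neither the shape of a term nor the occurrences of its bound
variables.
\end{proof}

\begin{theorem}[Confluence]\label{thm:conf}
Reduction is confluent on untyped terms.
\end{theorem}
\begin{proof}
For $\to_\beta$, we use parallel reduction~\cite{Takahashi}. The \emph{operands} of a redex are
the terms matched by those metavariables of its rule that do not stand inside a $\kw{box}$. Let
$\Rrightarrow$ be the least reflexive relation that is compatible with all constructs except
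$\kw{box}$, pointwise on substitutions, and that may contract a redex after reducing its
operands by $\Rrightarrow$. Then ${\to_\beta}\subseteq{\Rrightarrow}\subseteq{\to_\beta^*}$.

Contractions commute with substitutions. So by induction, $t\Rrightarrow t'$ and
$\delta\Rrightarrow\delta'$ imply $t[\delta]\Rrightarrow t'[\delta']$, and hence also
$t[\sigma]\Rrightarrow t'[\sigma]$. It follows that each contractum is monotone in the operands
with respect to $\Rrightarrow$. A term is a redex for at most one rule. Apart from operands and
quoted terms, the proper subterms of a redex are introductions. Therefore a parallel step that
does not contract the root only reduces operands. Let $t^\star$ be obtained by contracting all
redexes of $t$ outside boxes, innermost first. The last observations give, by induction on
$t$, that $t\Rrightarrow t'$ implies $t'\Rrightarrow t^\star$. Thus $\to_\beta$ is confluent.

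Two distinct $\eta$-steps are either disjoint, or one is inside the $t[\up]$ of the other. By
Lemma~\ref{lem:stab}(4), they can be joined in at most one step on each side. Thus $\to_\eta$ is
confluent.

Now suppose $t\to_\beta t_1$ and $t\to_\eta t_2$. We find $t_3$ such that $t_1\to_\eta^*t_3$
and $t_2$ reaches $t_3$ in at most one $\beta$-step. Disjoint redexes are immediate. If the
$\eta$-redex is inside an operand of the $\beta$-redex, we use Lemma~\ref{lem:stab}(1--3). If
the $\beta$-redex is inside the $s[\up]$ of an $\eta$-redex, we use Lemma~\ref{lem:stab}(4). Two
overlaps remain. The first is $(\lambda(s[\up]\;x_0))\;r$. In the second, the body $s[\up]\;x_0$
of the $\eta$-redex is itself a $\beta$-redex. Then $s$ is a $\lambda$, because no constant
computes when its last argument is a variable. In both overlaps, $t_1=t_2$.

Hence $\to_\beta^*$ and $\to_\eta^*$ commute, and the union of two commuting confluent relations
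is confluent~\cite[3.3.5--3.3.6]{Barendregt}.
\end{proof}

\section{A Reducibility Model and Normalization}\label{sec:model}

The order of definitions matters in this section. We first define semantic types without
mentioning code. Then we define a semantic judgment for code and show that such code can be
run. Only after that do we interpret $\square$.

\subsection{Candidates and Semantic Types}

Let $\SN$ be the set of strongly normalizing untyped terms. Reduction is finitely branching, so
each $t\in\SN$ has a longest reduction sequence, whose length we call $\nu(t)$. Following Girard,
we call a term \emph{neutral} if it is not an introduction. A \emph{candidate} is a set $\X$ of
terms such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\X\subseteq\SN$;
\item $\X$ is closed under reduction;
\item a neutral term is in $\X$ whenever all its one-step reducts are.
\end{enumerate}
Every candidate contains all $x_i$, and $\SN$ is a candidate. For candidates $\X,\Y$ and a
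nonempty family of candidates $\X_z$, the sets
\[
  \X\Rightarrow\Y:=\{t\mid t\;s\in\Y\text{ for all }s\in\X\},\qquad
  \textstyle\prod_z\X_z:=\{t\mid\inst\;t\in\X_z\text{ for all }z\}
\]
are candidates. Here (C1) and (C2) are immediate. For (C3), if $t$ is neutral, then $t\;s$ and
$\inst\;t$ are neutral and are not redexes; for $t\;s$ we conclude by induction on $\nu(s)$.

\begin{definition}
A \emph{semantic type} is a finite tree $\tau,\pi::=[\X]\mid\tau\to\pi$, where $\X$ is any
candidate. Its \emph{extension} is the candidate given by $|[\X]|:=\X$ and
$|\tau\to\pi|:=|\tau|\Rightarrow|\pi|$. A \emph{semantic context} $G,H$ is an infinite sequence
of semantic types, and $(G,\tau)$ is $\tau$ followed by $G$. We put $\sN:=[\SN]$. If $F$ is a
function from semantic types, or from semantic contexts, to semantic types, then
$\forall F:=[\prod_z|F(z)|]$.
\end{definition}

We use trees so that $\to$ is injective, which the pattern lam needs. Quantified types, and later
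types of code, are leaves.

\begin{lemma}[Closure]\label{lem:clo}
Let $\X$ and $\Y$ be candidates.
\begin{enumerate}[label=(\alph*)]
\item Let $t$ be $u^\delta$, $\rec s_1\;s_2\;s_3$, $\lb u{s_1}s_2$, or $k\;s_1\cdots s_n$ with
  $n$ the arity of $k$. Suppose its components, that is the $s_j$ or the entries of $\delta$,
  are in $\SN$. Suppose also that whenever reducing components turns $t$ into a redex, the
  contractum is in $\X$. Then $t\in\X$.
\item If $t[\id,s]\in\Y$ for all $s\in\X$, then $\lambda t\in\X\Rightarrow\Y$.
\item If $t\in|F(z)|$ for all $z$, then $\Lambda t\in|\forall F|$.
\item Suppose $s\in\X$, $r\in\SN$, and $s'[\id,n,y]\in\X$ for all $n\in\SN$ and $y\in\X$. Then
  $\rec s\;s'\;r\in\X$.
\item Suppose $s\in\Y$, $\bx v^\id\in\Y$, and $t[c/u]\in\X$ whenever $\bx c\in\Y$. Then
  $\lb u s t\in\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The term is neutral, and each step either contracts it or reduces a component. Use (C3) and
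induction on the sum of $\nu$ over the components. This sum is finite because almost all entries
of $\delta$ are normal.

(b) We have $t\in\SN$ by Lemma~\ref{lem:stab}(1), since $t[\id,x_0]\in\SN$. The hypothesis passes
to reducts of $t$. We show $(\lambda t)\;s\in\Y$ by (C3) and induction on $\nu(t)+\nu(s)$.
Contracting the root gives $t[\id,s]$, and so does an $\eta$-contraction of $\lambda t$. The
other steps are covered by IH.

(c) Apply (a) to $\inst\;(\Lambda t)$.

(d) As in (b), $s'\in\SN$, and the hypotheses pass to reducts of $s$ and $s'$. Write $r\succ r'$
if $r\reds\su r'$. This relation is well-founded on $\SN$: along an infinite chain only finitely
many steps could occur, and after them the terms would shrink forever. We do induction on $r$
and apply (a). A contractum is either a reduct of $s$ or has the form
$s_1'[\id,r',\rec s_1\;s_1'\;r']$ with $s\reds s_1$, $s'\reds s_1'$ and $r\succ r'$. The latter
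is in $\X$ by IH and the hypothesis on $s_1'$.

(e) We have $t\in\SN$ by Lemma~\ref{lem:stab}(3), since $t[v^\id/u]\in\SN$. Apply (a). A
contractum is $t'[c/u]$ with $s\reds\bx c$ and $t\reds t'$. Then $\bx c\in\Y$, and $t'[c/u]$ is a
reduct of $t[c/u]\in\X$.
\end{proof}

\subsection{The Semantic Judgment for Code}

\begin{definition}\label{def:code}
The judgment $G\Vdash t:\tau$ on untyped terms is the least relation closed under the seven
regular rules and the five rules below. In the regular rules, $g$ ranges over semantic contexts,
$\alpha$ and $\beta$ range over semantic types, and $\Nat$ is read as $\sN$.
\begin{mathpar}
\inferrule*[right=Const]{k\in|\tau|}{G\Vdash k:\tau}

\inferrule*[right=Poly]{G\Vdash t:F(z)\text{ for all }z}{G\Vdash\Lambda t:\forall F}

\inferrule*[right=Box]{H\Vdash t:\pi\\ \bx t\in|\tau|}{G\Vdash\bx t:\tau}

\inferrule*[right=Let]{G\Vdash s:\pi\\ \bx v^\id\in|\pi|\text{ for all }v\\\\
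  G\Vdash t[c/u]:\tau\text{ whenever }\bx c\in|\pi|}{G\Vdash\lb u s t:\tau}

\inferrule*[right=Glob]{G\Vdash\delta(i):\pi_i\text{ for all }i}{G\Vdash u^\delta:\tau}
\end{mathpar}
\end{definition}

Extensions were defined without reference to $\Vdash$, so the rules are monotone. Their premises
are indexed by sets, and we may use induction on derivations. The last rule of a derivation is
determined by the form of the term. Note that $G\Vdash x_i:\tau$ holds exactly when $\tau=G(i)$.

\begin{lemma}[Composing code]\label{lem:compose}
If $H\Vdash t:\tau$ and $G\Vdash\delta(i):H(i)$ for all $i$, then $G\Vdash t[\delta]:\tau$.
\end{lemma}
\begin{proof}
We do induction on $H\Vdash t:\tau$ twice, first for substitutions that consist of variables and
then for all substitutions. Under a local binder we need the hypothesis for $\delta^+$. This is
immediate in the first round, and it follows from the first round for $\up$ in the second. In
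\textsc{Const} and \textsc{Box}, the term is unchanged and the premises do not mention the
context of the conclusion. In \textsc{Let}, we take $u$ fresh for $\delta$, so that
$t[\delta][c/u]=t[c/u][\delta]$, and apply IH for each $c$. The other cases are direct.
\end{proof}

\begin{lemma}[Running code]\label{lem:run}
If $G\Vdash t:\tau$ and $\delta(i)\in|G(i)|$ for all $i$, then $t[\delta]\in|\tau|$.
\end{lemma}
\begin{proof}
We do induction on $G\Vdash t:\tau$. Variables, applications, $\ze$ and successors are immediate.
\begin{itemize}[label=Case,leftmargin=3.2em]
\item $\lambda t_1$. We have $t_1[\delta^+][\id,s]=t_1[\delta,s]$, so IH and
  Lemma~\ref{lem:clo}(b) apply. The case of $\kw{rec}$ uses (d) in the same way.
\item \textsc{Poly}. Use IH for each $z$ and Lemma~\ref{lem:clo}(c).
\item \textsc{Const} or \textsc{Box}. Here $t[\delta]=t$, and $t\in|\tau|$ is a premise.
\item \textsc{Let}, with $t=\lb u s t_2$ and $u$ fresh for $\delta$. By IH, $s[\delta]\in|\pi|$,
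  and $t_2[\delta][c/u]=t_2[c/u][\delta]\in|\tau|$ whenever $\bx c\in|\pi|$. Apply
  Lemma~\ref{lem:clo}(e).
\item \textsc{Glob}. By IH, all entries of the composed substitution are in $\SN$. The term
  never becomes a redex, so Lemma~\ref{lem:clo}(a) applies. \qedhere
\end{itemize}
\end{proof}

\subsection{Interpretation of Types}

We now define
\[
  \Code(G,\tau):=\bigl[\{t\in\SN\mid G\Vdash c:\tau\text{ whenever }t\reds\bx c\}\bigr].
\]
The set in brackets is a candidate. For (C3), a neutral term is not a $\kw{box}$, so it reaches
one only through one of its reducts. Thus $\Code(G,\tau)$ is one of the semantic types over which
Definition~\ref{def:code} already ranges. This impredicativity takes the place of layers. Since a
$\kw{box}$ is normal,
\begin{equation}\label{eq:box}
  \bx c\in|\Code(G,\tau)|\quad\Longleftrightarrow\quad G\Vdash c:\tau .
\end{equation}

A valuation $\rho$ maps type variables to semantic types and context variables to semantic
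contexts. We interpret
\begin{gather*}
  \intp\xi_\rho:=\rho(\xi),\qquad\intp\Nat_\rho:=\sN,\qquad
  \intp{A\to B}_\rho:=\intp A_\rho\to\intp B_\rho,\\
  \intp{\code\Gamma A}_\rho:=\Code(\intp\Gamma_\rho,\intp A_\rho),\qquad
  \intp{\forall\xi.A}_\rho:=\forall(z\mapsto\intp A_{\rho[\xi\mapsto z]}),\\
  \intp\cdot_\rho:=(\sN,\sN,\dots),\qquad
  \intp{\Gamma,A}_\rho:=(\intp\Gamma_\rho,\intp A_\rho).
\end{gather*}
By induction, $\intp{A[X/\xi]}_\rho=\intp A_{\rho[\xi\mapsto\intp X_\rho]}$, and likewise for
contexts.

\subsection{Semantic Rules for the Constants}

\begin{lemma}\label{lem:gen}
If $s\in|\forall(z\mapsto\Code(G,F(z)))|$, then $\gen\;s\in|\Code(G,\forall F)|$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:clo}(a). Suppose $s\reds\Lambda(\bx c)$. Then $\inst\;s\reds\bx c$, so
$G\Vdash c:F(z)$ for every $z$. By \textsc{Poly} and~\eqref{eq:box}, the contractum
$\bx(\Lambda c)$ is in $|\Code(G,\forall F)|$.
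\end{proof}

\begin{lemma}[Recursion]\label{lem:elim}
Fix a motive $M$ and a valuation $\rho$. Let $m(G,\tau)$ be the interpretation of $M$ when its
designated variables are sent to $G$ and $\tau$. If $G\Vdash t:\tau$ and
$b_K\in|\intp{E_K}_\rho|$ for all $K$, then $\elim\;\vec b\;(\bx t)\in|m(G,\tau)|$.
\end{lemma}
\begin{proof}
We do induction on $G\Vdash t:\tau$, for all $\vec b$ at once. We apply Lemma~\ref{lem:clo}(a).
In the case \textsc{Glob}, there is no contractum to consider. Otherwise $t$ has some form $K$.
Reducts of $\vec b$ still satisfy the hypothesis, so it suffices to show
\[
  b_K^\bullet\;(\bx t)\;a_1\cdots a_m\in|m(G,\tau)| .
\]
The term $b_K^\bullet$ is in the extension of the body of $E_K$ for every choice of semantic
values for $g,h,\alpha,\beta$. Also $\bx t\in|\Code(G,\tau)|$ by~\eqref{eq:box}. It remains to
choose values such that $\Gamma_K$ and $A_K$ denote $G$ and $\tau$, and each $a_j$ is in the
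extension of $B_j$. For the four forms that are not regular, we take $g:=G$ and $\alpha:=\tau$.
\begin{itemize}[label=Case,leftmargin=3.2em]
\item $K$ regular. Take the values used in the last rule. Each $a_j$ is handled by IH.
\item \textsc{Const}. There are no arguments.
\item \textsc{Box}. Take $h:=H$ and $\beta:=\pi$, and apply IH to $H\Vdash t_1:\pi$.
\item \textsc{Let}. Take $\beta:=\pi$. By IH, $R(t_1)\in|m(G,\pi)|$. Whenever $\bx c\in|\pi|$,
  the judgment $G\Vdash t_2[c/u]:\tau$ is a premise, so IH gives
  \[
    R(t_2)[c/u]=R(t_2[c/u])\in|m(G,\tau)| .
  \]
  By Lemma~\ref{lem:clo}(e), $\lb u sR(t_2)\in|m(G,\tau)|$ for all $s\in|\pi|$. By
  Lemma~\ref{lem:clo}(b), the second argument is in $|\pi\to m(G,\tau)|$.
\item \textsc{Poly}, with $\tau=\forall F$. By IH, $R(t_1)\in|m(G,F(z))|$ for all $z$. Take
  $\beta:=F(z_0)$ for any $z_0$, which settles the first argument. For the second, let
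  $w\in|\forall(\pi\mapsto m(G,\pi)\to\Code(G,\pi))|$. Then
  $\inst\;w\;R(t_1)\in|\Code(G,F(z))|$ for all $z$. Lemmas~\ref{lem:clo}(c) and~\ref{lem:gen} give
  \[
    \gen\;(\Lambda(\inst\;w\;R(t_1)))\in|\Code(G,\tau)| ,
  \]
  and Lemma~\ref{lem:clo}(b) abstracts over $w$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Constants]\label{lem:const}
If $k:A_0$, then $k\in|\intp{A_0}_\rho|$ for all $\rho$.
\end{lemma}
\begin{proof}
We apply $k$ to as many arguments as its arity, taken from the extensions of their types, and
show that the result is in the extension of the result type. For $\inst$, this is the definition
of $\forall F$. For $\gen$, it is Lemma~\ref{lem:gen}.

For the other constants, we use Lemma~\ref{lem:clo}(a). The last argument is in
$|\Code(G,\tau)|$, where $G=\intp\Gamma_\rho$ and $\tau=\intp A_\rho$. So if it reduces to
$\bx c$, then $G\Vdash c:\tau$. The other arguments stay in their candidates under reduction.
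\begin{itemize}[label=Case,leftmargin=3.2em]
\item $\num$. The contractum is a numeral, hence in $\SN$.
\item $\elim$. The redex is in the required candidate by Lemma~\ref{lem:elim}, hence so is its
  contractum.
\item $\mtch_P$. The default and the patterns $x_i$ and zero are immediate. For succ and rec,
  invert $G\Vdash c:\tau$ and use~\eqref{eq:box}. For app, inversion gives $\pi$ with
  $G\Vdash t_1:\pi\to\tau$ and $G\Vdash t_2:\pi$, and we instantiate $\alpha$ by $\pi$. For lam,
  inversion gives $\tau=\pi_1\to\pi_2$ and $(G,\pi_1)\Vdash t_1:\pi_2$. Since also
  $\tau=\intp{A_1}_\rho\to\intp{A_2}_\rho$ as a tree, we have $\pi_j=\intp{A_j}_\rho$. For box,
  $c\in|\tau|$ is a premise of \textsc{Box}. \qedhere
\end{itemize}
\end{proof}

\subsection{Fundamental Theorem and Normalization}

Write $\sigma\Vdash_\rho\Psi$ if $\intp\Delta_\rho\Vdash\sigma(u):\intp B_\rho$ for every
$u:(\Delta\vdash B)$ in $\Psi$.

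\begin{theorem}[Fundamental]\label{thm:fund}
Suppose $\sigma\Vdash_\rho\Psi$.
\begin{itemize}
\item If $\Psi;\Gamma\vdash t:A$, then $\intp\Gamma_\rho\Vdash t[\sigma]:\intp A_\rho$.
\item If $\Psi;\Gamma\vdash\delta:\Delta$, then
  $\intp\Gamma_\rho\Vdash\delta(i)[\sigma]:\intp\Delta_\rho(i)$ for all $i$.
\end{itemize}
\end{theorem}
\begin{proof}
We do mutual induction, for all $\rho$ and $\sigma$. Each regular rule is matched by its semantic
copy. The rules for $\varepsilon$ and $\up^n$ follow from the semantic rules for $\ze$ and for
variables, and the rule for $(\delta,t)$ follows from IH. Constants are handled by
Lemma~\ref{lem:const} and \textsc{Const}.
\begin{itemize}[label=Case,leftmargin=3.2em]
\item $u^\delta$. We have $u^\delta[\sigma]=\sigma(u)[\delta[\sigma]]$. Apply
  Lemma~\ref{lem:compose} to the assumption on $\sigma(u)$ and IH for $\delta$.
\item $\Lambda t$. As $\xi$ is not free in $\Psi$ or $\Gamma$, IH applies to
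  $\rho[\xi\mapsto z]$ for each $z$, with the same $\sigma$ and the same semantic context.
  Conclude by \textsc{Poly}.
\item $\bx t:\code\Delta B$. By IH, $\intp\Delta_\rho\Vdash t[\sigma]:\intp B_\rho$. This is the
  first premise of \textsc{Box}, and by~\eqref{eq:box} it implies the second.
\item $\lb u s t$, with $s:\code\Delta B$ and $u$ fresh for $\sigma$. Let
  $\pi:=\Code(\intp\Delta_\rho,\intp B_\rho)$. The first premise of \textsc{Let} is IH for $s$.
  The second follows from \textsc{Glob} and~\eqref{eq:box}. If $\bx c\in|\pi|$, then
  by~\eqref{eq:box} the extension of $\sigma$ by $c/u$ satisfies $\Psi,u:(\Delta\vdash B)$. So IH
  for $t$ gives the third premise. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $\rho$, and let $\sigma(u):=u^\id$ for all $u$. Then $\sigma\Vdash_\rho\Psi$ by
\textsc{Glob}, and $t[\sigma]=t$. Theorem~\ref{thm:fund} gives
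$\intp\Gamma_\rho\Vdash t:\intp A_\rho$. Variables belong to all candidates, so
Lemma~\ref{lem:run} with $\delta=\id$ gives $t\in|\intp A_\rho|\subseteq\SN$.

Uniqueness of normal forms and completeness follow from Theorem~\ref{thm:conf}, and soundness
follows from Lemma~\ref{lem:pres}. Canonicity follows from Lemma~\ref{lem:cover}, applied
repeatedly under $\kw{succ}$. A closed normal term of type $\forall\alpha.\alpha$ would be a
$\Lambda$ whose body is an introduction of type $\alpha$, and there is none. Finally, reduction is
effective, so $\nf$ is computable.
\end{proof}

\section{Recovering the 2-Layered Theory}

In this section, we embed the 2-layered contextual theory of~\cite[Secs.~4 and~6]{HP23}. Its terms
are built from variables, $u^\delta$, functions, natural numbers with their recursor,
$\kw{box}$, $\kw{letbox}$ and $\mtch\ s\ \kw{with}\ \vec b$. A branch has the form
$p({?u_1},\dots,{?u_m})\Rightarrow t$, where $p$ is one of our patterns other than box, and typing
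ensures that the branches cover the code of layer~$0$. Its equivalence $\approx_1$ at layer~$1$ is
generated by the $\beta$ rules and by $\eta$ for functions, with congruence everywhere except
inside $\kw{box}$.

We fix three conventions. Branches are listed in a fixed order, and the type annotation of the
recursor is erased. The branch for applications, which is typed in~\cite{HP23} for all argument
types $S$, is read parametrically, as the normalization algorithm there reads it: there is one
derivation, in which $S$ is a variable.

The translation $t^\circ$ replaces names by indices and a finite substitution $t_1,\dots,t_n$ by
$(\varepsilon,t_1^\circ,\dots,t_n^\circ)$. It is the identity on all constructs except pattern
matching:
\begin{align*}
  (\mtch\ s\ \kw{with}\ \vec b)^\circ
    &:=\inst\;(\mtch_P\;\vec b^{\,\circ}\;(\inst\;d^\varepsilon)\;s^\circ),\\
  (p({?u_1},\dots,{?u_m})\Rightarrow t)^\circ
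    &:=\lambda y_1\cdots y_m.\ \lb{u_1}{y_1}\cdots\lb{u_m}{y_m}\Lambda t^\circ .
\end{align*}
Here $P$ lists the patterns of $\vec b$, and the branch for applications gets one more leading
$\Lambda$. The fresh global variable $d:(\cdot\vdash\forall\alpha.\alpha)$ is a placeholder for the
default, which is never selected. The outer $\inst$ and the inner $\Lambda$ prevent the translation
from creating $\eta$-redexes.

\begin{theorem}[Conservativity]\label{thm:embed}
Let $s$ and $t$ have type $A$ at layer $1$ of the 2-layered theory. Then $s^\circ$ and $t^\circ$
have type $A$ in the same contexts extended by $d$, and $s\approx_1t$ if and only if
$\nf(s^\circ)=\nf(t^\circ)$. Moreover, the 2-layered theory is strongly normalizing when its
$\beta$ and $\eta$ rules are oriented as contractions.
\end{theorem}
\begin{proof}
Typing is preserved by induction, forgetting the layers. For a pattern matching with result type
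$B$, we use $\mtch_P$ with $C:=\forall\gamma.B$ for a fresh $\gamma$.

The translation commutes with substitutions on well-scoped terms. Hence each step of the 2-layered
theory becomes one or more of our steps. For pattern matching, we select the branch, contract its
$\lambda$'s and $\kw{letbox}$'s, and cancel each $\inst$ against its $\Lambda$. Strong normalization
follows from Theorem~\ref{thm:main}. Induction on $s\approx_1t$ shows that $s^\circ$ and $t^\circ$
are convertible, so they have the same normal form by Theorem~\ref{thm:conf}.

For the converse, we first check that the translation of a well-typed normal term is normal. A
translated $\mtch_P$ is a redex only if its scrutinee is $\bx c$ with $c$ not of the form
$u^\delta$. By coverage, the original term is then a redex too. No inserted $\inst$ is applied to a
$\Lambda$, and every inserted $\kw{letbox}$ has a variable as its scrutinee. The body of an inserted
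$\lambda$ is not an application, and the image of a pattern matching is not an application to a
variable. So every other redex of the image, including every $\eta$-redex, comes from a redex of the
original.

Now reduce $s$ and $t$ to normal terms $s'$ and $t'$ in the 2-layered theory. Each step is an
instance of $\approx_1$. If $\nf(s^\circ)=\nf(t^\circ)$, then $s'^\circ=t'^\circ$, because these are
the two normal forms. The translation is injective, so $s\approx_1s'=t'\approx_1t$.
\end{proof}

\section{Adding Refining Branches}

The types of the regular branches are read off the typing rules. Doing the same for the two modal
constructs would give the following types, again under $\forall g.\forall h.\forall\alpha.\forall\beta$:
\begin{align*}
  E_{\mathrm{box}}^\sharp&:\quad
    \code g{\code h\beta}\to M(h,\beta)\to M(g,\code h\beta),\\
  E_{\mathrm{let}}^\sharp&:\quad
    \code g\alpha\to M(g,\code h\beta)\to(\code h\beta\to M(g,\alpha))\to M(g,\alpha).
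\end{align*}
They differ from our branch types only in that one abstract type is revealed to be $\code h\beta$.
The model does not validate them: to do so, the rule \textsc{Box} or \textsc{Let} would have to
mention $\Code$, which is defined from $\Vdash$. No other proof of normalization can succeed either.

\begin{theorem}[Divergence]\label{thm:loop}
Replace $E_{\mathrm{box}}$ by $E_{\mathrm{box}}^\sharp$, or replace $E_{\mathrm{let}}$ by
$E_{\mathrm{let}}^\sharp$, and leave reduction unchanged. In either system, preservation and coverage
still hold, but there is a closed term $\Omega:\Nat$ with $\Omega\reds\su\Omega$. This term has no
normal form.
\end{theorem}
\begin{proof}
In the proof of Lemma~\ref{lem:pres}, the revealed type is indeed $\code\Delta B$, so we may take
$h:=\Delta$ and $\beta:=B$. The proof of Lemma~\ref{lem:cover} is unchanged.

We construct $\Omega$ from two recursions that depend on a global variable $v:(\cdot\vdash\Nat)$.
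The first, $\ins_v$, has motive $\code g\alpha$. Its branch for $\ze$ is
$\lambda z.\,\bx v^\varepsilon$, and all other branches are $\lambda z\,\vec r.\,z$. Thus
\[
  \ins_v:\code\Delta B\to\code\Delta B\quad\text{for all }\Delta,B,\qquad
  \ins_v\;(\bx\ze)\reds\bx v^\varepsilon .
\]
The second, $I_v$, has motive
\[
  M(g,\alpha):=(\forall\gamma.\code g\gamma\to\gamma)\to\alpha .
\]
Except for the branches specified below, its branches are the \emph{trivial} ones,
$\lambda z\,\vec r\,e.\ \inst\;e\;z$. Put
\[
  \omega:=\lambda y.\ \lb v y\su(I_v\;y\;\run)\ :\ \square\Nat\to\Nat .
\]
In each system we choose a closed term $c:\Nat$ and set $\Omega:=\omega\;(\bx c)$. Let
$I:=I_v[c/v]$ and $\ins:=\ins_v[c/v]$. All closed terms $t$ that we quote contain only the
substitution $\varepsilon$, so $t[\varepsilon]=t$. Hence $\ins\;(\bx\ze)\reds\bx c$, and
$I\;(\bx t)\;\run\reds t$ whenever the branch for the form of $t$ is trivial. Since
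$\Omega\reds\su(I\;(\bx c)\;\run)$, it remains to show that $I\;(\bx c)\;\run\reds\Omega$.
\begin{itemize}[label=Case,leftmargin=3.2em]
\item $E_{\mathrm{box}}^\sharp$. Take $c:=\omega\;(\bx\ze)$ and the branches
  \[
    b_{\mathrm{app}}:=\lambda z\,r_1\,r_2\,e.\ r_1\;e\;(r_2\;e),\qquad
    b_{\mathrm{box}}:=\lambda z\,r\,e.\ \ins_v\;(\inst\;e\;z).
  \]
  The second is well-typed because $\inst\;e\;z$ has type $\code h\beta$. We compute
  \begin{align*}
    I\;(\bx c)\;\run
      &\reds I\;(\bx\omega)\;\run\;\bigl(I\;(\bx(\bx\ze))\;\run\bigr)\\
      &\reds\omega\;(\ins\;(\bx\ze))\ \reds\ \Omega .
  \end{align*}
\item $E_{\mathrm{let}}^\sharp$. Take $c:=\lb u{\bx\ze}\omega\;(\bx u^\varepsilon)$ and the branch
  \[
    b_{\mathrm{let}}:=\lambda z\,r_1\,r_2\,e.\ r_2\;(\ins_v\;(r_1\;e))\;e .
  \]
  It is well-typed because $r_1\;e$ has type $\code h\beta$. Let
  $f:=\lambda y.\,\lb u yI\;(\bx(\omega\;(\bx u^\varepsilon)))$. We compute
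  \begin{align*}
    I\;(\bx c)\;\run
      &\reds f\;\bigl(\ins\;(I\;(\bx(\bx\ze))\;\run)\bigr)\;\run\\
      &\reds f\;(\bx c)\;\run\ \reds\ I\;(\bx\Omega)\;\run\ \reds\ \Omega .
  \end{align*}
\end{itemize}
If $\Omega$ had a normal form $n$, then $\su n$ would be a second one. This contradicts
Theorem~\ref{thm:conf}, which does not depend on typing.
\end{proof}

Thus a branch may not replace the inner code of a $\kw{box}$ of hidden type, and it may not
instantiate the variable of a $\kw{letbox}$ with code of its own making. One intermediate operation
remains open. Our recursor does not rebuild a $\kw{letbox}$ around a transformed body while keeping
the bound variable abstract, and Theorem~\ref{thm:loop} does not rule such an operation out.

\end{document}
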